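# Coisotropic actions propagate multiplicity bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi's theorem propagates multiplicity-freeness from the fibres of an equivariant holomorphic vector bundle to its Hilbert spaces of sections. It requires an orbit-preserving antiholomorphic map and a compatible lift to the bundle. For a class of Lie groups containing all reductive and all connected amenable groups, we replace this map by an infinitesimal condition, coisotropy of the orbits. We also show that every multiplicity bound propagates without loss. For reductive groups, an orbit-preserving involution of the base alone suffices. We show that this last statement fails for nilpotent groups.

## 1. Introduction

Let $H$ be a second countable Lie group with Lie algebra $\mathfrak h$. Let $\mathcal V\to D$ be an $H$-equivariant holomorphic vector bundle over a connected complex manifold. A unitary representation is *realized in* $\mathcal O(D,\mathcal V)$ if it has a continuous equivariant injection into that space.

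For a unitary representation $\pi$, write $\operatorname{mult}\pi\le d$ if its commutant satisfies the standard polynomial identity of degree $2d$. By the Amitsur–Levitzki theorem, this means that $\pi$ is of type I with multiplicities at most $d$ almost everywhere. The case $d=1$ is multiplicity-freeness. A bound for the restriction to a subgroup implies the same bound for $\pi$.

For a finite-dimensional module, $\operatorname{mult}$ denotes the largest multiplicity of a composition factor.

### Previous results

* Kobayashi [Ko], extending Faraut–Thomas [FT], proved that every unitary representation realized in $\mathcal O(D,\mathcal V)$ is multiplicity-free under the following hypotheses. The bundle is Hermitian, its isotropy representations are multiplicity-free, and an orbit-preserving antiholomorphic map $\sigma$ of $D$ lifts to $\mathcal V$ compatibly with their decompositions. Miglioli–Neeb [MN] extended this to Hilbert bundles over Banach manifolds. They retain $\sigma$, the lift and the compatibility condition.
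* For compact groups, coisotropy is the classical criterion for multiplicity-freeness [GS, HW]. Tanaka [Ta] showed that compact real forms act strongly visibly on spherical varieties.
* Arashi [A1, A2] proved that coisotropy is equivalent to multiplicity-freeness for certain two-step nilpotent groups acting on Siegel domains, in particular on functions on quasi-symmetric Siegel domains.
* Kitagawa [Ki1] obtained exact fibre bounds for algebraic modules on spherical varieties, and for holomorphic discrete series restricted to symmetric subgroups of holomorphic type. The general bounds for real reductive groups in [KO, Ki2] contain a multiplicative constant.

### New results

Say that $H$, or $\mathfrak h$, is of **class $\mathcal A$** if $\mathfrak h$ is the direct sum of a semisimple ideal and an ideal with compact Levi factor. The class contains all reductive groups, with arbitrary centre. It also contains all solvable groups, of type I or not, and their compact extensions.

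Throughout, $D_0\subset D$ is a nonempty open set such that
$$\operatorname{mult}_{\mathfrak h_x}\mathcal V_x\le d\qquad(x\in D_0),$$
where $\mathfrak h_x$ is the isotropy algebra. No metric on $\mathcal V$ is assumed. Let $\mathfrak e\subset\mathfrak h$ be the kernel of the action on $D$, and put $\mathfrak e_0=\mathfrak e\cap[\mathfrak h,\operatorname{rad}\mathfrak h]$.

**Theorem A.** *Let $H$ be of class $\mathcal A$. Suppose that $D$ has an invariant Kähler form $\omega$ for which the orbits through $D_0$ are coisotropic. Assume:*

**(Z)** *$\mathfrak e_0$ acts trivially on $\mathcal V$, or on $\mathcal V\otimes\mathcal L^{-1}$ for some equivariant Hermitian holomorphic line bundle $\mathcal L$ with curvature form $\omega$.*

*Then $\operatorname{mult}\pi\le d$ for every unitary representation $\pi$ realized in $\mathcal O(D,\mathcal V)$.*

Condition (Z) is automatic if the action is locally effective, if $\mathfrak h$ is reductive, or if $\mathcal V=\mathcal L$.

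**Theorem B.** *Let $\mathfrak h$ be reductive. Let $\sigma$ be an antiholomorphic involution of $D$ with $\sigma(hx)=\vartheta(h)\sigma(x)$ for some automorphism $\vartheta$ of $H$. Suppose that $\sigma(x)\in Hx$ for $x\in D_0$. Then the same conclusion holds. No lift of $\sigma$ to $\mathcal V$ is required.*

**Theorem C.** *If $H$ is of class $\mathcal A$ and the orbits through $D_0$ have real codimension at most one, the same conclusion holds with no further hypothesis.*

The bound $d$ is sharp, as the bundles $\mathcal L\otimes\mathbb C^d$ show. Section 8 gives a coisotropic action with no $\sigma$, even locally. It also shows that (Z) cannot be dropped and that Theorem B fails for nilpotent groups.

**Scope.** These results do not contain every case of [Ko]. That theorem allows groups outside class $\mathcal A$, and it uses the isotropy group where we use its Lie algebra. I do not know whether these two restrictions can be removed. Kobayashi's hypotheses do imply the coisotropy on which our proof rests (Remark 10).

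**Method.** We map $D$ to the Grassmannian of the Hilbert space, as in the theory of coherent states [Li]. We then show that coisotropy survives Mackey's reduction along nilpotent ideals. The induction ends at reductive groups. There we combine Casselman's functional with evaluation on an open Borel orbit, a device also used in [KO, Ki1].

## 2. Kähler triples

Put $\mathfrak g=\mathfrak h_{\mathbb C}$. For $\mu\in\mathfrak h^*$, set
$$B_\mu(Z,W)=\mu([Z,W]),\qquad \langle Z,W\rangle_\mu=i\mu([\bar W,Z]).$$
The second form is Hermitian. Write $\operatorname{rk}\mu$, $\mathfrak g_\mu$ and $\perp$ for the rank, radical and orthogonality relation of $B_\mu$. Put $\mathfrak h_\mu=\mathfrak g_\mu\cap\mathfrak h$.

Let $\mathfrak q\subset\mathfrak g$ be a complex subalgebra and $\mathfrak m=\mathfrak q\cap\mathfrak h$. Call $(\mathfrak h,\mathfrak q,\mu)$ a *Kähler triple* if:

* $\mu([\mathfrak q,\mathfrak q])=0$ and $\mu([\mathfrak m,\mathfrak h])=0$;
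* $\langle\,,\rangle_\mu$ is positive semidefinite on $\mathfrak q$, with null space $\mathfrak m_{\mathbb C}$.

Then $B_\mu$ is nondegenerate on $(\mathfrak q+\bar{\mathfrak q})/\mathfrak m_{\mathbb C}$. Hence $\operatorname{rk}\mu\ge2\dim(\mathfrak q/\mathfrak m_{\mathbb C})$, and the following conditions are equivalent:
$$\operatorname{rk}\mu=2\dim(\mathfrak q/\mathfrak m_{\mathbb C}),\qquad \mathfrak q^\perp=\mathfrak q+\mathfrak g_\mu,\qquad \mathfrak g=\mathfrak q+\bar{\mathfrak q}+\mathfrak g_\mu .$$
If they hold, we call the triple *Lagrangian*. We shall also use the condition

**(R)** $\operatorname{rk}\nu\le\operatorname{rk}\mu$ for every $\mathfrak m$-invariant $\nu\in\mathfrak h^*$.

**Lemma 1 (descent).** *Let $(\mathfrak h,\mathfrak q,\mu)$ be Lagrangian, and let $(\mathfrak h,\mathfrak q_1,\mu_1)$ be a Kähler triple with $\mathfrak q\subset\mathfrak q_1$. If $\operatorname{rk}(\mu_1+s\mu)\le\operatorname{rk}\mu$ for all $s>0$, then the second triple is Lagrangian. In particular, this holds under (R).*

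*Proof.* Put $\nu_s=\mu_1+s\mu$. Then $(\mathfrak h,\mathfrak q,\nu_s)$ is a Lagrangian Kähler triple. Fix $X\in\mathfrak h$ and a complement $\mathfrak q^\circ$ of $\mathfrak m_{\mathbb C}$ in $\mathfrak q$. Write
$$X=Z_s+\bar Z_s+A_s,\qquad Z_s\in\mathfrak q^\circ,\quad A_s\in\mathfrak h_{\nu_s}.$$
Then $\langle X,W\rangle_{\nu_s}=\langle Z_s,W\rangle_{\nu_s}$ for $W\in\mathfrak q$.

Choose a $\langle\,,\rangle_\mu$-orthonormal basis $W_j$ of $\mathfrak q^\circ$ that diagonalizes $\langle\,,\rangle_{\mu_1}$, with eigenvalues $\gamma_j\ge0$. The coordinates of $Z_s$ are
$$\frac{\langle X,W_j\rangle_{\mu_1}+s\langle X,W_j\rangle_\mu}{\gamma_j+s}.$$
If $\gamma_j=0$, then $W_j\in\mathfrak q_1\cap\bar{\mathfrak q}_1\subset\mathfrak g_{\mu_1}$, so $\langle X,W_j\rangle_{\mu_1}=0$. Thus $Z_s$ converges as $s\to0$. So does $A_s$, and its limit lies in $\mathfrak h_{\mu_1}$. Hence $\mathfrak g=\mathfrak q_1+\bar{\mathfrak q}_1+\mathfrak g_{\mu_1}$. ∎

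Next let $I$ be an ideal of $\mathfrak h$ and $\mathfrak i\subset I_{\mathbb C}$ an abelian ideal of $\mathfrak g$, of one of two types.

* **Abelian type:** $I$ is abelian and $\mathfrak i=I_{\mathbb C}$.
* **Heisenberg type:** $I$ is a Heisenberg algebra whose centre $\mathfrak z$ is central in $\mathfrak h$, and $\mu|_{\mathfrak z}\ne0$. The ideal $\mathfrak i$ is the preimage of a Lagrangian subspace of $(I/\mathfrak z)_{\mathbb C}$ on which $\langle\,,\rangle_\mu$ is negative definite.

Let $\mathfrak h'=\mathfrak h\cap I^\perp$ be the stabilizer of $\mu|_I$, and put
$$\mathfrak g'=\mathfrak h'_{\mathbb C},\qquad\mathfrak q'=(\mathfrak q+\mathfrak i)\cap\mathfrak g',\qquad\mu'=\mu|_{\mathfrak h'}.$$

**Lemma 2 (reduction).** *Suppose that $(\mathfrak h,\mathfrak q,\mu)$ is Lagrangian and satisfies (R), and that $\mathfrak h$ is a semisimple $\mathfrak m$-module. Then $(\mathfrak h',\mathfrak q',\mu')$ is a Lagrangian Kähler triple satisfying (R). Moreover, $\mathfrak g=\mathfrak q+\mathfrak i+\mathfrak g'$.*

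*Proof.* In Heisenberg type, put $I_0=I\cap\ker\mu$. Then $\mathfrak h=\mathfrak h'\oplus I_0$ and $[\mathfrak h',I_0]\subset I_0$. In both types, $\mathfrak g_\mu\subset\mathfrak g'$ and $\mathfrak i^\perp=\mathfrak g'+\mathfrak i$. Also, $\langle\,,\rangle_\mu\le0$ on $\mathfrak i$, with null space $(I\cap\mathfrak h')_{\mathbb C}$.

*Kähler property.* Write $Z'\in\mathfrak q'$ as $Z+Y$ with $Z\in\mathfrak q$ and $Y\in\mathfrak i$. Since $\mathfrak g'\perp I$ and $\mathfrak i$ is abelian, $\mathfrak q'$ is isotropic, and
$$\langle Z',Z'\rangle_\mu=\langle Z,Z\rangle_\mu-\langle Y,Y\rangle_\mu\ge0 .$$
The null space is the complexification of $\mathfrak m'=\mathfrak m+(I\cap\mathfrak h')$. Real vectors are null, so $\mathfrak m'=\mathfrak q'\cap\mathfrak h'$. Clearly $\mu([\mathfrak m',\mathfrak h'])=0$.

*Lagrangian property.* A vector of $\mathfrak g'$ orthogonal to $\mathfrak q'$ is orthogonal to $(\mathfrak q+\mathfrak g_\mu)\cap\mathfrak i^\perp$. It therefore lies in $\mathfrak q+\mathfrak g_\mu+\mathfrak i$, and hence in $\mathfrak q'+\mathfrak g_\mu\subset\mathfrak q'+\mathfrak g'_{\mu'}$.

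*The decomposition of $\mathfrak g$.* The Hermitian form has opposite signs on $\mathfrak q$ and $\mathfrak i$, so $(\mathfrak q+\mathfrak g_\mu)\cap(\mathfrak i+\mathfrak g_\mu)=\mathfrak g_\mu$. Taking orthogonals gives $\mathfrak q+\mathfrak i^\perp=\mathfrak g$.

*Condition (R).* A rank bound is a polynomial condition, so it suffices to treat $\mathfrak m'$-invariant $\nu'$ near $\mu'$. Choose an $\mathfrak m$-stable complement of $\mathfrak h'$, taking $I_0$ in Heisenberg type. Extend $\nu'$ to $\nu\in\mathfrak h^*$ by setting $\nu=\mu$ on this complement. Then $\nu$ is $\mathfrak m$-invariant and $\nu([\mathfrak h',I])=0$. Since $\nu$ is near $\mu$, the $B_\nu$-orthogonal of $I$ is exactly $\mathfrak h'$.

It follows that $\operatorname{rk}\nu-\operatorname{rk}\nu'$ equals $2\dim(\mathfrak h/\mathfrak h')$ in abelian type and $\dim I_0$ in Heisenberg type. The same formula holds for $\mu$. Thus $\operatorname{rk}\nu'-\operatorname{rk}\mu'=\operatorname{rk}\nu-\operatorname{rk}\mu\le0$. ∎

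The next proof uses the familiar method of enlarging orbits by minimal parabolic subgroups; compare [Kn].

**Lemma 3.** *Let $\mathfrak g$ be reductive, identified with $\mathfrak g^*$ by an invariant form. Suppose that $\mu$ is semisimple, and put $\mathfrak l=\mathfrak g_\mu$. Let $\mathfrak q$ be a subalgebra with $[\mathfrak l,\mathfrak l]\subset\mathfrak q$ and $\mathfrak q^\perp=\mathfrak q+\mathfrak l$. Let $\mathfrak t\subset\mathfrak l$ be a Cartan subalgebra. Then $\mathfrak q+\mathfrak b=\mathfrak g$ for some Borel subalgebra $\mathfrak b\supset\mathfrak t$.*

*Proof.* Choose $\mathfrak b\supset\mathfrak t$ with $\dim(\mathfrak q\cap\mathfrak b)$ minimal, and suppose that $\mathfrak q+\mathfrak b\ne\mathfrak g$. For a simple root $\alpha$, let $\mathfrak p_\alpha=\mathfrak b+\mathfrak g_{-\alpha}$, with nilpotent radical $\mathfrak u_\alpha$.

Some $\mathfrak p_\alpha$ is not contained in $\mathfrak q+\mathfrak b$. Otherwise the left invariant vector fields from all the $\mathfrak p_\alpha$ would be tangent to the immersed submanifold $QB$, where $Q$ and $B$ are the corresponding connected subgroups. These fields generate $\mathfrak g$, a contradiction.

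Fix such an $\alpha$. It is not a root of $\mathfrak l$, and $\mathfrak q\cap\mathfrak p_\alpha=\mathfrak q\cap\mathfrak b$. Since $s_\alpha\mathfrak b\subset\mathfrak p_\alpha$, minimality gives $\mathfrak q\cap s_\alpha\mathfrak b=\mathfrak q\cap\mathfrak b$. Hence $\mathfrak q\cap\mathfrak p_\alpha\subset\mathfrak t+\mathfrak u_\alpha$. As $\mathfrak l=\mathfrak t+[\mathfrak l,\mathfrak l]$, we get
$$(\mathfrak q+\mathfrak l)\cap(\mathfrak p_\alpha+\mathfrak l)=(\mathfrak q\cap\mathfrak p_\alpha)+\mathfrak l\subset\mathfrak u_\alpha+\mathfrak l=(\mathfrak p_\alpha+\mathfrak l)^\perp .$$

Take orthogonals. The root vectors can then be written $e_{\pm\alpha}=Z_\pm+U_\pm$, with $Z_\pm\in\mathfrak q+\mathfrak l$ and $U_\pm\in\mathfrak u_\alpha+\mathfrak l$. Therefore
$$0=B_\mu(Z_+,Z_-)=\mu([e_\alpha,e_{-\alpha}]).$$
This is impossible because $\alpha$ is not a root of $\mathfrak l$. ∎

## 3. Coisotropic actions

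Let $U$ be a connected Kähler manifold with complex structure $J$ and Hermitian metric $(\,,)$, linear in the first variable. Put $\omega=\operatorname{Im}(\,,)$. A *Hamiltonian action* of $\mathfrak h$ is a local action by holomorphic isometries, with generating fields $X_U$, together with a map $x\mapsto\mu_x\in\mathfrak h^*$ such that
$$d\mu(X)=\omega(X_U,\cdot),\qquad\mu([X,Y])=\omega(X_U,Y_U).\tag{1}$$

For $Z=X+iY$, put $Z_U=X_U+JY_U$ and $Z_x=Z_U(x)$. Then
$$\langle Z,W\rangle_{\mu_x}=\tfrac12\big((\bar W_x,\bar Z_x)-(Z_x,W_x)\big),\tag{2}$$
where $\bar Z_x$ means $(\bar Z)_x$. Thus $\mathfrak q_x=\{Z:Z_x=0\}$ defines a Kähler triple $(\mathfrak h,\mathfrak q_x,\mu_x)$.

Let $T=\{X_x:X\in\mathfrak h\}$. A dimension count shows that $T$ is coisotropic, that is $T^\omega\subset T$, if and only if $T+JT=T_xU$ and this triple is Lagrangian.

**Lemma 4.** *Suppose that the orbits are coisotropic and of constant dimension. Fix $x$, and put $\mu=\mu_x$ and $\mathfrak m=\mathfrak h_x$. Assume that $\mathfrak h$ is a semisimple $\mathfrak m$-module. Let $\mathfrak z$ be the centre of $\mathfrak h$.*

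1. *$[\mathfrak m,\mathfrak h_\mu]\subset\mathfrak m$.*
2. *Every $\mathfrak m$-invariant $\nu$ near $\mu$ with $\nu|_{\mathfrak m}=\mu|_{\mathfrak m}$ equals $\mu_y$ for some $y$ with $\mathfrak h_y=\mathfrak m$.*
3. *If $\nu$ is $\mathfrak m$-invariant and equals a real multiple of $\mu$ on $\mathfrak z_0=\mathfrak z\cap\mathfrak m\cap[\mathfrak h,\mathfrak h]$, then $\operatorname{rk}\nu\le\operatorname{rk}\mu$.*

*Proof.* (1) The orbits form a foliation. Differentials of local first integrals span $(T_xU/T)^*$, so $\mathfrak m$ acts trivially on this space. Moreover, $\mathfrak h_\mu/\mathfrak m\cong T^\omega\cong(T_xU/T)^*$.

(2) In normal coordinates $\mathfrak m$ acts linearly. Its fixed set is therefore a submanifold with tangent space $(T_xU)^{\mathfrak m}$. On this set $\mathfrak h_y=\mathfrak m$, the functional $\mu_y$ is $\mathfrak m$-invariant, and $\mu_y|_{\mathfrak m}$ is constant. The derivative of the moment map sends $T_xU$ equivariantly onto $(\mathfrak h/\mathfrak m)^*$. Since $T_xU$ is a semisimple module, this map is also onto on invariants. Apply the submersion theorem.

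(3) Write $\mathfrak h=\mathfrak c\oplus\mathfrak c'$, where $\mathfrak c$ is the centralizer of $\mathfrak m$ and $\mathfrak c'=[\mathfrak m,\mathfrak h]$. We claim that
$$[\mathfrak c,\mathfrak c]\cap\mathfrak m\subset\mathfrak z_0.\tag{3}$$
For $X$ in the left side, $\operatorname{ad}X$ is semisimple, because $X$ is central in $\mathfrak m$. Its eigenspaces are $\mathfrak c$-stable. Its trace on each is zero, because $X\in[\mathfrak c,\mathfrak c]$. Hence $\operatorname{ad}X=0$, which proves the claim.

It suffices to treat $\nu$ near $\mu$. Rescale so that $\nu=\mu$ on $\mathfrak z_0$. By (3), there is an invariant $\nu_1$ near $\mu$ that equals $\nu$ on $[\mathfrak c,\mathfrak c]$ and $\mu$ on $\mathfrak m$. By part 2, $\nu_1=\mu_y$ for some $y$, so
$$\operatorname{rk}\nu_1=2\dim T-\dim_{\mathbb R}U=\operatorname{rk}\mu.$$

For every invariant functional, $\mathfrak c$ and $\mathfrak c'$ are orthogonal, and $\mathfrak m\cap\mathfrak c'$ lies in the radical. By part 1, $B_\mu$ is nondegenerate on $\mathfrak c'/(\mathfrak m\cap\mathfrak c')$. So are the nearby forms $B_\nu$ and $B_{\nu_1}$. These two forms agree on $\mathfrak c$, so they have equal rank. ∎

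## 4. Holomorphic families

Let $(\rho,\mathcal H)$ be a nonzero unitary representation of the simply connected group with Lie algebra $\mathfrak h$. A *family* for $\rho$ is a holomorphic map $F:U\to\operatorname{Hom}(\mathbb C^r,\mathcal H)$ on a polydisc, with two properties:

* The subspaces $E_x=F(x)\mathbb C^r$ span a dense subspace.
* For $X\in\mathfrak h$, they lie in the domain of $d\rho(X)$, and
$$d\rho(X)F=X_UF+Fa_X.\tag{4}$$
Here $X_U$ is a holomorphic vector field and $a_X$ is a holomorphic matrix function, both linear in $X$.

We extend (4) complex linearly to $\mathfrak g$. By the identity theorem, we may shrink $U$ freely. We record four facts.

**(F1) Smoothness.** The operators $d\rho(X)$ are closed. By Cauchy's formula we may therefore differentiate and iterate (4). Hence $F$ is holomorphic with values in the smooth vectors $\mathcal H^\infty$.

Let $\varphi_s$ be the flow of $X_U$, and solve $j'(s)=a_X(\varphi_sx)j(s)$ with $j(0)=1$. Then $\rho(\exp(-sX))F(\varphi_sx)j(s)$ has zero derivative. Thus $\rho(\exp sX)E_x=E_{\varphi_sx}$.

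**(F2) Reduced families.** Shrink $U$ so that $F$ has constant rank, and select independent columns. This makes each $F(x)$ injective without changing the fields $X_U$. Shrink again so that the map $x\mapsto E_x$ into the Grassmannian has constant rank. Restricting to a slice transverse to its fibres gives a family for which this map is an embedding. We call such a family *reduced*.

For a subspace $E\subset\mathcal H^\infty$ of finite dimension $r>0$, with orthogonal projection $P$, define
$$\mathfrak q_E=\{Z\in\mathfrak g:d\rho(Z)E\subset E\},\qquad\mathfrak m_E=\mathfrak q_E\cap\mathfrak h,\qquad\mu_E(X)=\tfrac1{ir}\operatorname{tr}\big(Pd\rho(X)|_E\big).$$
Give $\operatorname{Hom}(E,E^\perp)$ the metric $(\xi,\eta)=\frac2r\operatorname{tr}\eta^*\xi$, and put $X_E=(1-P)d\rho(X)|_E$. Multiplying block matrices gives $\mu_E([X,Y])=\operatorname{Im}(X_E,Y_E)$. As in (2), it follows that $(\mathfrak h,\mathfrak q_E,\mu_E)$ is a Kähler triple.

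In the tangent direction $\xi$, the derivative of $P$ is $\xi+\xi^*$. So the derivative of $\mu_E(X)$ is $\operatorname{Im}(X_E,\xi)$. A reduced family thus carries a Hamiltonian action, for the Kähler metric induced from the Grassmannian.

**(F3) Factor components.** Let $\rho=\int^\oplus\rho_t\,dt$ be the central decomposition. The commutant of $\rho$ is the direct integral of the commutants of the $\rho_t$. So it suffices to bound $\operatorname{mult}\rho_t$ almost everywhere.

Decompose the Taylor coefficients $F_\beta$ of $F$. For every smaller polyradius $R$ we have $\sum\|F_\beta\|R^\beta<\infty$. By Minkowski's inequality, the components define holomorphic maps $F_t$ on $U$ for almost every $t$. Their values span dense subspaces almost everywhere.

Equation (4) amounts to countably many identities between Taylor coefficients. Hence almost every $F_t$ is a family, **with the same $X_U$ and $a_X$**. Likewise, any identity $\Xi F=Fb$, with $\Xi$ a holomorphic vector field and $b$ a holomorphic matrix function, passes to almost every $F_t$.

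**(F4) Realizations.** Let $\pi$ be realized in $\mathcal O(D,\mathcal V)$, and trivialize $\mathcal V$ over a polydisc. The transposed evaluation maps form a family for the contragredient $\rho$, pulled back to the universal cover of the identity component. The fields $X_U$ generate the given action. Each $E_x$ is a quotient of the $\mathfrak h_x$-module $\mathcal V_x^*$.

Call a family of constant rank *coisotropic* if, for all $x$:

* **(C1)** the triple of $E_x$ is Lagrangian;
* **(C2)** every first derivative of $F$ at $x$ equals $d\rho(Z)F(x)$ modulo $E_x$, for some $Z\in\mathfrak g$.

These conditions pass to the reduced family, where they say exactly that the orbits are coisotropic. All our results follow from the next theorem.

**Theorem 5.** *Let $\mathfrak h$ be of class $\mathcal A$, and let $\rho$ be a factor representation with a coisotropic family. If $\operatorname{mult}_{\mathfrak m_{E_x}}E_x\le d$ for all $x$, then $\operatorname{mult}\rho\le d$.*

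We prove this by induction on $\dim\mathfrak h$. Class $\mathcal A$ is closed under quotients. We may therefore assume that $d\rho$ is faithful, that the family is reduced, and that the orbits have constant dimension. The centre $\mathfrak z$ acts by scalars, so $\dim\mathfrak z\le1$ and $\mu_x$ is injective on $\mathfrak z$.

Fix $x$ and put $\mathfrak m=\mathfrak h_x$. Let $E^{(N)}$ be the span of the images of the derivatives of $F$ at $x$ of order at most $N$. By (4), these finite-dimensional spaces are $\mathfrak m$-stable. Their union is dense. For large $N$, the Hilbert–Schmidt norm of $d\rho(X)|_{E^{(N)}}$ is thus an $\mathfrak m$-invariant Euclidean norm on $\mathfrak h$. Together with Lemma 4, this gives:

**(∗)** *For each $x$, the algebra $\operatorname{ad}\mathfrak h_x$ is skew for an inner product on $\mathfrak h$. The triple $(\mathfrak h,\mathfrak q_x,\mu_x)$ is Lagrangian and satisfies (R).*

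## 5. Proof of Theorem 5: the reductive case

We use the following results of Harish-Chandra [HC], which allow infinite centre. A connected reductive group is of type I. In an irreducible unitary representation, the $\mathfrak k$-finite vectors form an irreducible admissible $\mathfrak g$-module with an infinitesimal character, dense in the smooth vectors. Here $\mathfrak k$ is the fixed algebra of a Cartan involution $\theta$, extended by the identity on the centre.

**Lemma 6.** *An irreducible unitary representation $(\rho_0,\mathcal H_0)$ of a connected reductive group has a nonzero continuous functional on $\mathcal H_0^\infty$ that is an eigenvector for a Borel subalgebra of $\mathfrak g$.*

For finite centre, this follows from Casselman's subrepresentation theorem and automatic continuity. We give the leading exponent argument (compare [W, Ch. 4]) in order to cover infinite centre.

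*Proof.* Let $\mathfrak h=\mathfrak k\oplus\mathfrak a\oplus\mathfrak n$ be an Iwasawa decomposition, and put $\mathfrak n^-=\theta\mathfrak n$. If $\mathfrak n=0$, then $\mathcal H_0$ is finite-dimensional and Lie's theorem applies. So assume $\mathfrak n\neq0$.

Filter the module $V$ of $\mathfrak k$-finite vectors by $V_j=U_j(\mathfrak g)V_0$, where $V_0$ is a $\mathfrak k$-type. The graded module is killed by $\mathfrak k$ and by the invariants of positive degree in $S(\mathfrak g)$. The annihilator of $\mathfrak k+\mathfrak n^-$ is $\mathfrak a_{\mathbb C}$, which contains no nonzero nilpotent element. Thus $\operatorname{gr}V/\mathfrak n^-\operatorname{gr}V$ is finite-dimensional, and the same holds for $\mathfrak n$. Consequently $\dim V/\mathfrak nV<\infty$. Also, for large $j$, the space $W=V_j$ satisfies
$$\mathfrak gW\subset W+\mathfrak n^-W.\tag{5}$$

Choose $A\in\mathfrak a$ with $\alpha(A)\ge4$ for all positive roots. Put $a_s=\exp sA$ and $u(s)=\rho_0(a_s)|_W$. By (5),
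$$u'=uB_0+\sum_i e^{-s\alpha_i(A)}Y_i\,uB_i,\tag{6}$$
where the $B_i$ lie in $\operatorname{End}W$ and $Y_i\in\mathfrak n^-$ has root $-\alpha_i$. Let $c\le0$ be the infimum of the numbers $c'$ such that $u(s)=O(e^{c's})$ as $s\to\infty$, in some Sobolev space of distribution vectors.

We claim that $c>-\infty$. Put $\varepsilon=e^{-s\alpha_i(A)}$ and $Z_i=Y_i+\theta Y_i\in\mathfrak k$. Then
$$Y_i=\frac{\varepsilon\operatorname{Ad}(a_s^{-1})Z_i-\varepsilon^2Z_i}{1-\varepsilon^2}.$$
So the matrix coefficients of $\rho_0(a_s)$ between vectors of $W$ satisfy a linear differential system with bounded coefficients on $[1,\infty)$. They are analytic on $\mathbb R$ and not all zero. Gronwall's inequality gives an exponential lower bound, which proves the claim.

The last sum in (6) is $O(e^{(c-3)s})$ in some Sobolev space. Variation of constants gives
$$u(s)=\sum_{\operatorname{Re}z>c-2}e^{zs}p_z(s)+O(s^ke^{(c-2)s})$$
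for some $k$. The sum is finite, and the $p_z$ are polynomials with coefficients in $\operatorname{Hom}(W,\mathcal H_0^{-\infty})$. By the definition of $c$, some $p_z$ is nonzero.

For a root vector $Y\in\mathfrak n$ of root $\alpha$, (5) gives
$$Yu(s)w=e^{-s\alpha(A)}\rho_0(a_s)Yw=O(e^{(c-3)s}).$$
Hence $Yp_z=0$ for all $z$ in the sum. So $(\mathcal H_0^{-\infty})^{\mathfrak n}$ is nonzero. It is finite-dimensional because $V/\mathfrak nV$ is. Apply Lie's theorem to a Borel subalgebra normalizing $\mathfrak n_{\mathbb C}$, and pair with the resulting eigenvector. ∎

Now suppose that $\mathfrak h$ is reductive in Theorem 5. Identify $\mathfrak h^*$ with $\mathfrak h$.

*A transversal Borel subalgebra.* The centralizer $\mathfrak c$ of $\mathfrak m=\mathfrak h_x$ is reductive in $\mathfrak h$ [Di, 1.7.7], and $[\mathfrak c,\mathfrak c]$ is orthogonal to $\mathfrak m$. By Lemma 4(2), we may move $x$, without changing $\mathfrak m$, so that $\mu=\mu_x$ is regular semisimple in $\mathfrak c$.

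By Lemma 4(1), $\mathfrak h_\mu$ is then the sum of $\mathfrak m$ and a Cartan subalgebra of $\mathfrak c$. Hence $\mathfrak l=\mathfrak g_\mu$ satisfies
$$[\mathfrak l,\mathfrak l]\subset\mathfrak m_{\mathbb C}\subset\mathfrak l .$$
Write $E=E_x$ and $\mathfrak q=\mathfrak q_x$. Lemma 3 gives a Borel subalgebra $\mathfrak b$ such that $\mathfrak q+\mathfrak b=\mathfrak g$ and $\mathfrak b\cap\mathfrak m_{\mathbb C}$ is a Borel subalgebra of $\mathfrak m_{\mathbb C}$. The $\mathfrak m$-module $E$ is unitary, so highest weight theory shows:
$$\text{every joint eigenspace of }\mathfrak q\cap\mathfrak b\text{ in }E^*\text{ has dimension at most }d.\tag{7}$$

The set $\Omega$ of Borel subalgebras transversal to $\mathfrak q$ is Zariski open in the flag variety, hence connected. The simply connected complex group of $\mathfrak q$ acts on $\Omega$ with open orbits, so it acts transitively. It also acts on $E$. Therefore (7) holds for every $\mathfrak b\in\Omega$.

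*The bound.* Write $\mathcal H=\mathcal H_0\otimes M$, with $\mathcal H_0$ irreducible and $M$ the multiplicity space. Take a functional $\eta$ as in Lemma 6. The real group has Zariski dense orbits on the flag variety. After translating $\eta$, we may therefore assume that its Borel subalgebra $\mathfrak b$ lies in $\Omega$.

For $\xi\in M^*$, put $\eta_\xi=\eta\circ(1\otimes\xi)$. The restrictions $\eta_\xi|_E$ all lie in one joint eigenspace of $\mathfrak q\cap\mathfrak b$. By (7), it remains to show that $\xi\mapsto\eta_\xi|_E$ is injective.

Suppose that $\eta_\xi|_E=0$. Since $U(\mathfrak g)=U(\mathfrak b)U(\mathfrak q)$, the functional $\eta_\xi$ kills $U(\mathfrak g)E$. The fields $Z_U$ span the tangent spaces near $x$. So repeated differentiation of (4) shows that $U(\mathfrak g)E$ contains the images of all derivatives of $F$ at $x$. By (F1), $\eta_\xi$ kills every $E_y$. It therefore kills $\rho(h)E_y$ for $h$ near $1$ and $y$ near $x$.

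For a test function $\phi$ supported near $1$, the functional $\eta_\xi\circ\rho(\phi)$ is bounded on $\mathcal H$. It kills $E_y$ for $y$ near $x$, so it is zero. Letting $\phi$ run through an approximate identity gives $\eta_\xi=0$, and so $\xi=0$. Thus $\dim M\le d$.

## 6. Proof of Theorem 5: the induction step

Suppose that $\mathfrak h$ is not reductive. Then its largest nilpotent ideal strictly contains $\mathfrak z$. Inside it, choose an ideal $I$ of $\mathfrak h$ that is minimal subject to $I\supsetneq\mathfrak z$. The module $I/\mathfrak z$ is irreducible, and $[I,I]\subset\mathfrak z$. By minimality, $I$ is either abelian or a Heisenberg algebra with centre $\mathfrak z$.

The image of $\mathfrak h$ in $\mathfrak{gl}(I/\mathfrak z)$ is reductive. Its centre lies in a field of endomorphisms isomorphic to $\mathbb R$ or $\mathbb C$. Because $\mathfrak h$ is of class $\mathcal A$, its semisimple part is compact. The corresponding connected group $L$ is thus the product of a compact group and a commuting connected subgroup of $\mathbb C^\times$. In particular, $L$ is a closed subgroup of $SO(I/\mathfrak z)\times\mathbb R_{>0}$ for some inner product.

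If $I$ is abelian, put $\mathfrak i=I_{\mathbb C}$. If $I$ is Heisenberg, then $L$ preserves a symplectic form, so it is compact. It therefore preserves a compatible complex structure, and one eigenspace of that structure gives an ideal $\mathfrak i$ of Heisenberg type.

Let $\Lambda\subset I^*$ be the affine space of functionals that agree on $\mathfrak z$ with the constant $\mu_x|_{\mathfrak z}$. Define $\kappa:U\to\Lambda$ by $\kappa(x)=\mu_x|_I$.

**Step 1: $d\kappa_x$ maps $\{Y_x:Y\in\mathfrak i\}$ onto $(I/\mathfrak z)^*$.**

Suppose that $X\in I$ annihilates the image. By (1), $X_x$ is orthogonal to the complex subspace $\{Y_x:Y\in\mathfrak i\}$. Write $X=Y+\bar Y$ with $Y\in\mathfrak i$. Then
$$|\bar Y_x|^2=|X_x|^2+|Y_x|^2.$$
On the other hand, (2) and $\langle Y,Y\rangle_{\mu_x}\le0$ give $|\bar Y_x|\le|Y_x|$. Hence $X\in\mathfrak h_x$. Now $\operatorname{ad}X$ is nilpotent, and it is skew by (∗). Thus $X\in\mathfrak z$, as required.

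**Step 2: passage to a smaller group.**

We shall choose $x_0$ so that the stabilizer $\mathfrak h'$ of $\lambda_0=\kappa(x_0)$ is proper. We shall also construct a unitary representation $(\tau,\mathcal K)$ of the simply connected group of $\mathfrak h'$, and a continuous map $R:\mathcal H^\infty\to\mathcal K^\infty$, such that:

* **(a)** the commutant of $\rho$ embeds in that of $\tau$;
* **(b)** $R\,d\rho(X)=(d\tau(X)+\delta(X))R$ for $X\in\mathfrak h'$, where $\delta$ is a character;
* **(c)** $R\,d\rho(Y)\in\mathbb CR$ for $Y\in\mathfrak i$;
* **(d)** the spaces $RE_x$ span a dense subspace of $\mathcal K$.

*Heisenberg case.* Take any $x_0$. By the Stone–von Neumann theorem, $\rho|_{\exp I}$ is a multiple of the Fock representation. The elements of $\mathfrak i\cap\ker\lambda_0$ act as creation operators. Let $\mathcal K$ be the vacuum space and $R$ the orthogonal projection onto it.

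The algebra $\mathfrak h'$ normalizes the space of creation operators, so its group preserves $\mathcal K$. This defines $\tau$. The space $\mathcal K$ is cyclic for $\exp I$ and stable under the commutant, which gives (a). Properties (b)–(d) are immediate.

*Abelian case.* We first claim that the orbits in $\Lambda$ are locally closed. We also claim that, for $\lambda_0$ in a dense set, its stabilizer algebra is proper and fixes a point of every orbit.

The elements of $\mathfrak h$ acting trivially on $I/\mathfrak z$ act on $\Lambda$ by translations. By irreducibility, they give either all translations or only zero. In the first case the action is transitive, and both claims are clear.

In the second case the affine action factors through $\operatorname{Lie}L$. This algebra is nonzero, because $I$ is not central. The first cohomology of a reductive Lie algebra in a nontrivial irreducible module vanishes, so there is a fixed point. Take it as origin. Then $L$ acts properly on $\Lambda\setminus\{0\}$, with stabilizers in the compact group $L\cap SO$. The principal orbit theorem for this compact group completes the proof of the claims.

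By Step 1, $\kappa$ is open. Choose $x_0$ with $\lambda_0$ in this dense set.

Since $\rho$ is a factor and the orbits are locally closed, the spectral measure of $\exp I$ is carried by one orbit. Choose a point $\lambda$ of that orbit fixed by $\mathfrak h'$. Mackey's imprimitivity theorem [Ma] says that $\rho$ is induced from a unitary representation of the stabilizer of $\lambda$. On this representation $\exp I$ acts by $e^{i\lambda}$, and its commutant is isomorphic to that of $\rho$. Let $\tau$ be its pullback to the group of $\mathfrak h'$. Then (a) holds.

By Poulsen [Po, §5], the smooth vectors of an induced representation are smooth functions on the group, and point evaluation is continuous on them. Let $R$ be evaluation at $1$. This gives (b), with $\delta$ coming from the modular functions, and (c).

To prove (d), let $w$ be orthogonal to all $RE_x$. By (F1), $f(h)\perp w$ whenever $f\in E_x$, with $x$ near $x_0$ and $h$ near $1$. These $f$ span a dense subspace of $\mathcal H$. They are orthogonal to the section that, in a local trivialization near the base coset, is a bump function times $w$. Hence $w=0$.

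**Step 3: the smaller families are coisotropic.**

The algebra $\mathfrak h'$ is of class $\mathcal A$. Indeed, it contains the semisimple summand of $\mathfrak h$, and having a compact Levi factor passes to subalgebras.

By (b)–(d), $RF$ is a family for $\tau$. Let $(\tau_t,F_t)$ be its factor components, with subspaces $E_{t,x}$. By (F3), for almost every $t$,
$$d\tau_t(Z)F_t=Z_UF_t+F_t(a_Z-\delta(Z))\quad(Z\in\mathfrak g'),\qquad Y_UF_t=F_tb_Y\quad(Y\in\mathfrak i),\tag{8}$$
for certain holomorphic matrix functions $b_Y$.

Let $x\in\kappa^{-1}(\lambda_0)$ with $E_{t,x}\neq0$. By (∗) and Lemma 2, the reduced triple $(\mathfrak h',\mathfrak q_x',\mu_x')$ is Lagrangian and satisfies (R).

For $Z\in\mathfrak q_x'$, we have $Z_x=Y_x$ for some $Y\in\mathfrak i$. So (8) shows that $\mathfrak q_x'$ preserves $E_{t,x}$. By Lemma 1, the triple of $E_{t,x}$ is Lagrangian.

Also, $\mathfrak h_x\subset\mathfrak h'$. By (8), the $\mathfrak h_x$-module $E_{t,x}$ is a quotient of $E_x$ twisted by a character. Its multiplicities for its full stabilizer are therefore at most $d$.

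By Step 1 and the implicit function theorem, every point near $x_0$ can be moved into $\kappa^{-1}(\lambda_0)$ by the flow of some $Y_U$ with $Y\in\mathfrak i$. By (8), $E_{t,x}$ is constant along these flows. So (C1) and the multiplicity bound hold near $x_0$ wherever $E_{t,x}\ne0$.

Finally, $\mathfrak g=\mathfrak q_{x_0}+\mathfrak i+\mathfrak g'$. Thus the fields from $\mathfrak i+\mathfrak g'$ span the tangent spaces near $x_0$, and (8) gives (C2).

Restrict $F_t$ to an open set of constant rank near $x_0$. The induction hypothesis gives $\operatorname{mult}\tau_t\le d$. By (F3) and (a), $\operatorname{mult}\rho\le d$. This proves Theorem 5. ∎

## 7. Proofs of Theorems A, B and C

**Proposition 7.** *Let $\mathfrak h$ be of class $\mathcal A$, and let $F$ be a family for a unitary representation $\rho$. Suppose that the fields $X_U$ generate a Hamiltonian action on a Kähler manifold $U$, with coisotropic orbits, moment map $\mu$ and kernel $\mathfrak e$. Assume:*

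* *$\operatorname{mult}_{\mathfrak h_x}E_x\le d$ for all $x$;*
* *for some $c\in\mathbb R$, every $X\in\mathfrak e_0=\mathfrak e\cap[\mathfrak h,\operatorname{rad}\mathfrak h]$ acts in $\rho$ by the scalar $ic\mu(X)$.*

*Then $\operatorname{mult}\rho\le d$.*

Note that $\mu|_{\mathfrak e}$ is constant by (1).

*Proof.* Arrange that $F$ is injective and that the orbits have constant dimension. Consider a factor component $F_t$ on an open set of constant rank. It satisfies (C2) and the multiplicity bound. By (F3) and Theorem 5, it suffices to prove (C1).

Fix $x$, and put $\mathfrak m=\mathfrak h_x$ and $\mu_1=\mu_{E_{t,x}}$. We have $\mathfrak q_x\subset\mathfrak q_{E_{t,x}}$, so $\mu_1$ is $\mathfrak m$-invariant. The ideal $\mathfrak e\cap[\mathfrak h,\mathfrak h]$ has radical $\mathfrak e_0$, and both $\mu_1$ and $\mu_x$ vanish on its Levi factor. Hence
$$\mu_1=c\mu_x\quad\text{on }\mathfrak e\cap[\mathfrak h,\mathfrak h].\tag{9}$$

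The subspace $\mathfrak e\cap[\mathfrak m,\mathfrak h]$ is an ideal, since it contains $[\mathfrak e,\mathfrak h]$. It is killed by $\mu_1$ and by every $\mu_y$. To compare ranks we may divide by it, and (9) is preserved.

In the quotient, $\mathfrak e$ is central. It has a complement containing $[\mathfrak m,\mathfrak h]$, and any such complement is $\mathfrak m$-stable. A Killing field is determined by its 1-jet, so $\mathfrak h/\mathfrak e$ embeds in the semisimple module $T_xU\oplus\mathfrak{so}(T_xU)$. Thus $\mathfrak h$ is now a semisimple $\mathfrak m$-module.

An element of $\mathfrak z\cap\mathfrak m$ acts trivially on $T+JT=T_xU$, so it lies in $\mathfrak e$. By (9) and Lemma 4(3), $\operatorname{rk}(\mu_1+s\mu_x)\le\operatorname{rk}\mu_x$ for all $s$. Lemma 1 gives (C1). ∎

**Proof of Theorem A.** Use the family (F4) on a polydisc in $D_0$.

Under the second alternative in (Z), the action on $\mathcal L$ gives an equivariant moment map by Kostant's formula. The algebra $\mathfrak e$ acts on $\mathcal L$ by a fixed real multiple of $i\mu$. So Proposition 7 applies.

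Under the first alternative, replace $\mathfrak h$ by its central extension
$$\{(X,f):df=\omega(X_U,\cdot)\},\qquad[(X,f),(Y,g)]=\big([X,Y],\,\omega(X_U,Y_U)\big).$$
It is of class $\mathcal A$ by Whitehead's lemmas, and it acts with moment map $(X,f)\mapsto f(x)$. Pull back $\rho$, and apply Proposition 7 with $c=0$. ∎

**Proof of Theorem C.** Reduce a factor component of the family (F4). The new parameter space is an equivariant submersive image of an open subset of $D_0$. Its orbits therefore have codimension at most one, so they are coisotropic. Apply Theorem 5 and (F3). ∎

For Theorem B we use the Poisson form of Gelfand's trick.

**Lemma 8.** *Consider a reduced family for a unitary representation $\rho$ of $H$. Suppose that an antiunitary operator $C$ sends each $E_x$ to an $H$-translate of $E_x$. Then the orbits are coisotropic on a nonempty open set.*

*Proof.* Work in a chart foliated by the local orbits. Choose a compact neighbourhood $N$ of $1$ in $H$ that moves the points of a smaller open set within their leaves. Cover $H$ by countably many translates $h_jN$.

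By Baire's theorem, there are an index $j$ and a nonempty open set on which $CE_x\in\rho(h_jN)E_x$. On that set, $\rho(h_j)^{-1}C$ induces an antiholomorphic local isometry that preserves each leaf.

This map fixes all first integrals and reverses Poisson brackets. The bracket of two first integrals is again a first integral, so it must vanish. This is coisotropy. ∎

**Proof of Theorem B.** Let $E_x\subset\mathcal H$, for $x\in D$, be the spaces of evaluation functionals from (F4). Set
$$\hat\rho=\rho\oplus(\bar\rho\circ\vartheta),\qquad\hat E_x=E_x\oplus\overline{E_{\sigma x}}\subset\mathcal H\oplus\overline{\mathcal H}.$$
These subspaces form a family for $\hat\rho$. The antiunitary operator $(v,\bar w)\mapsto(w,\bar v)$ sends $\hat E_x$ to $\hat E_{\sigma x}$, which is an $H$-translate of $\hat E_x$ when $x\in D_0$. By Lemma 8, the reduced family is coisotropic after shrinking.

Project the reduced family to $\mathcal H$. This gives a family for $\rho$ on a Kähler manifold with a coisotropic Hamiltonian action. The stabilizer of $\hat E_x$ contains $\mathfrak h_x$, so the multiplicity bound holds. Since $[\mathfrak h,\operatorname{rad}\mathfrak h]=0$, Proposition 7 applies. ∎

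**Corollary 9.** *Let $\rho$ be a unitary representation of a group of class $\mathcal A$. Suppose that $\mathbb P(\mathcal H)$ contains a connected, finite-dimensional, invariant complex submanifold that spans $\mathcal H$ and whose generic orbits are coisotropic. Then $\rho$ is multiplicity-free.*

*Proof.* A local frame of the tautological line bundle is a reduced family with $r=1$. The kernel $\mathfrak e$ acts by $i\mu$. Apply Proposition 7 with $c=d=1$. ∎

**Remark 10.** Under Kobayashi's hypotheses, the map $f\mapsto\sigma^{-1}\circ f\circ\sigma$ is antiunitary on every realized representation [Ko, §3.5]. Its transpose satisfies the hypothesis of Lemma 8. So his hypotheses force coisotropy of the reduced family. In particular, for groups of class $\mathcal A$, his line bundle theorem is a special case of Proposition 7 with $c=d=1$.

## 8. Two examples

### A coisotropic action with no antiholomorphic symmetry

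Let $n\ge2$, and consider the Siegel domain
$$D=\{(u,z)\in\mathbb C^n\times M_n(\mathbb C):\Phi>0\},\qquad\Phi=\frac{z-z^*}{2i}-uu^*,$$
with Kähler potential $-\log\det\Phi$. Let $H$ be the two-step nilpotent group of maps
$$(u,z)\mapsto(u+v,\ z+b+2iuv^*+ivv^*),\qquad v\in\mathbb C^n,\quad b=b^*.$$
It acts freely, and its orbits are the level sets of $\Phi$.

The Hamiltonian of a central element $b$ is a multiple of $\operatorname{tr}(\Phi^{-1}b)$, which is constant on orbits. So the $n^2$ central directions lie in $T^\omega$. They exhaust it, because the orbits have codimension $n^2$. The orbits are therefore coisotropic. Theorem A gives $\operatorname{mult}\pi\le\operatorname{rank}\mathcal V$ for every equivariant bundle $\mathcal V$.

No antiholomorphic local diffeomorphism preserves the orbits. To see this, identify the complex tangent space of each orbit with $\mathbb C^n$ via $du$. On it, the Levi form of $\Phi$ is $\xi\mapsto-\xi\xi^*$. An antiholomorphic map preserving $\Phi$ would induce an antilinear map $A$ with $(A\xi)(A\xi)^*=\xi\xi^*$ for all $\xi$. Then $A$ would be bijective and preserve every complex line, which is impossible for an antilinear map when $n\ge2$. So neither [Ko] nor [MN] applies to this action.

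### Theorem B fails for nilpotent groups

Let $D=\mathbb C^2\times\mathbb C$ be the complex Heisenberg group, with product
$$(v,z)(v',z')=\big(v+v',\ z+z'+\tfrac12\det(v,v')\big).$$
The nilpotent subgroup $H=\mathbb R^2\times\mathbb C$ acts freely by left translation, with slice $S=i\mathbb R^2\times\{0\}$. The antiholomorphic involutive automorphism $\sigma(v,z)=(-\bar v,\bar z)$ preserves $H$, fixes $S$ pointwise, and preserves every orbit.

Let $H$ act on the fibres of $\mathcal V=D\times\mathbb C^2$ by $\operatorname{diag}(\chi,\chi^{-1})$, where $\chi(v,z)=e^{\operatorname{Im}z}$. The standard metric over $S$ extends to an invariant metric. The map $(\xi_1,\xi_2)\mapsto(\bar\xi_2,\bar\xi_1)$ lifts $\sigma$ isometrically and equivariantly. The fibre multiplicity is $d=2$.

Nevertheless, infinite multiplicities occur. Consider the sections of the first summand of the form $f=e^{-iz}g(v)$, with $g$ entire and
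$$\|f\|^2=\int_{\mathbb R^2\times\mathbb R^2}\big|f\big((x,0)(iy,0)\big)\big|^2e^{-|y|^4}\,dx\,dy<\infty .$$
They form a weighted Bergman space. The real Heisenberg group acts on it unitarily, and $\{0\}\times i\mathbb R$ acts trivially.

Let $\rho_0$ be the Schrödinger representation with central character $e^{iz}$, and let $\phi_j$ be the Hermite functions. Their orbit maps extend holomorphically to $D$, with $\|\rho_0(iy,0)\phi_j\|\le C_je^{C|y|^2}$. Define
$$(T_jw)(v,z)=\big(w,\ \rho_0(\bar v,\bar z)\phi_j\big).$$
By the orthogonality relations for $\rho_0$, the $T_j$ are bounded, linearly independent intertwiners into this Bergman space. Thus $\rho_0$ has infinite multiplicity.

So for general Lie groups, an orbit-preserving involution does not propagate the bound $2$, even when it lifts to the bundle.

Finally, the same Bergman space consists of sections of a Heisenberg-equivariant line bundle over flat $\mathbb C^2$. The orbits there are the translates of $\mathbb R^2$, which are Lagrangian. Hence (Z) cannot be omitted from Theorem A.
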